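\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathord{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}[-a,a]}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\DP}{DP}

\title{Exact contraction rates for deconvolution\\ with Dirichlet-Laplace mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the posterior contraction rates for a compactly supported mixing distribution that has a Dirichlet process prior and is observed through Laplace noise. For the Wasserstein metric $W_k$ the rate is $(\log n/n)^{1/5}$ if $k\le 5/2$ and $n^{-1/(2k)}$ if $k>5/2$. For the mixed density it is $(\log n/n)^{2/5}$ in the Hellinger metric and in $L_q$ for $q\le5$, and $(\log n/n)^{(q+1)/(3q)}$ for $5\le q\le\infty$. None of these rates can be improved, not even in the logarithm. We also show that the minimax rate for $W_k$ is $n^{-1/\max(5,2k)}$, for every $k\ge1$.
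\end{abstract}

\section{Introduction}
Let $f(x)=e^{-|x|}/2$ be the Laplace density. We study the following Bayesian model for deconvolution.
\begin{enumerate}
\item[(i)] A mixing distribution $G$ is drawn from the Dirichlet process $\DP(\alpha)$, whose base measure $\alpha$ is carried by an interval $[-a,a]$.
\item[(ii)] Given $G$, the observations $X_1,\ldots,X_n$ are independent with density $p_G=f\ast G$. Thus each is the sum of a draw from $G$ and a Laplace error.
\end{enumerate}
The question is how fast the posterior distribution of $G$ approaches $G_0$ when the data are sampled from $p_{G_0}$. Gao and van der Vaart \cite{GV} gave upper bounds for two kinds of loss. The contribution of the present paper is to find the exact rates for both, under the same assumptions.

The first loss is the \emph{Wasserstein metric} of order $k\ge1$, which on the line is given in terms of quantile functions by
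$$W_k(G,G')=\Bigl(\int_0^1\bigl|F_G^{-1}(u)-F_{G'}^{-1}(u)\bigr|^k\,du\Bigr)^{1/k}.$$
Its use for posterior distributions in mixture models goes back to Nguyen \cite{Ng}. The rate in \cite{GV} is $n^{-3/(8k+16)}$ up to a logarithmic factor, and Scricciolo \cite{Sc} extended the case $k=1$ to unbounded supports. Rousseau and Scricciolo \cite{RS} proved a sharper inequality between $W_1$ and the $L_1$-distance of the mixtures, which turns the density rate of \cite{GV} into $n^{-3/16}$ for $W_1$, up to logarithms. They also reached $n^{-1/5}$ for $W_1$, up to logarithms, with a different prior (a Dirichlet mixture of normals on the mixing density) and for $G_0$ with a Lebesgue density. Their results allow unbounded supports and adapt to smoothness. We show that for the prior (i) the rate is $(\log n/n)^{1/5}$ for all $k\le5/2$ and $n^{-1/(2k)}$ for all $k>5/2$, with no smoothness assumption on $G_0$.

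On the non-Bayesian side, Dedecker, Fischer and Michel \cite{DFM} obtained for Laplace errors the upper bound $n^{-1/(2k+3)}$ and the lower bound $n^{-1/5}$ for the minimax $W_k$-risk, under tail conditions. These agree only for $k=1$, and it was conjectured in \cite{DFM} that under their tail conditions the upper bound is the right one. We prove that for compactly supported mixing distributions the minimax rate is $n^{-1/\max(5,2k)}$, which is faster than $n^{-1/(2k+3)}$ for every $k>1$. So the Dirichlet posterior is exactly rate optimal for $k>5/2$, and loses exactly a factor $(\log n)^{1/5}$ for $k\le5/2$.

The second loss is the Hellinger or $L_q$-distance between $p_G$ and $p_{G_0}$. The rates in \cite{GV} are $(\log n/n)^{3/8}$ for the Hellinger distance and $(\log n/n)^{(q+1)/(q(q+2))}$ for $2\le q<\infty$. The exponent $3/8$ corresponds to Sobolev smoothness $3/2$. However, the identity $p_G-p_G''=G$ shows that a Laplace mixture is concave up to a smooth term, which suggests the exponent $2/5$ of convex density estimation. This exponent was obtained in \cite{RS} in the setting described above, and by Wang and Ghosal \cite{WG} for Dirichlet mixture priors on convex densities, in the Hellinger distance. We obtain it for the prior (i) for all $q\le 5$, and find the exact rate for the remaining $q$, including the uniform norm. Other recent work concerns the maximum likelihood estimator under Laplace noise \cite{XJR} and Dirichlet mixtures of smooth kernels at a finitely supported $G_0$ \cite{As}.

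The Hellinger rate could also be derived from entropy and prior mass, as in \cite{GGV,GV,WG}. The rates for large $k$ need more, because they require the posterior to recover certain linear functionals at the rate $n^{-1/2}$. We prove that the posterior recovers the probabilities $P_{G_0}(I)$ of all intervals $I$ as accurately as the empirical measure does. This is a Bayesian and multiscale analogue of Marshall's lemma for convex densities \cite{DRW}.

The proof shows that a draw from the posterior nearly satisfies the first order conditions for a maximum of the likelihood \cite{Li,GJW}, with an error that depends on the scale of the perturbation. Changes of variables in the posterior were used by Castillo \cite{Ca14} to obtain uniform rates for other priors. We then exploit the first order conditions by a rescaling argument, of the kind used by Simon \cite{Si} for elliptic equations. The argument is specific to the Laplace kernel, and it does not give explicit constants.

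Section~\ref{SecMain} contains the main results. Section~\ref{SecPert} treats perturbations of a posterior draw, and Section~\ref{SecInt} derives the bound on the probabilities of intervals. Section~\ref{SecPrior} gives two-sided bounds on the prior mass, which are needed only for the lower bounds. Sections~\ref{SecW}--\ref{SecMinimax} complete the proofs.

\subsection{Notation and preliminaries}
We write $\MM$ for the probability measures on $[-a,a]$, $F_\mu$ for the distribution function of a finite signed measure $\mu$, and $p_\mu=f\ast\mu$. The law with density $p_G$ is $P_G$, and $\PP_n$ is the empirical measure of the data. The Hellinger distance is $h(p,p')=\norm{\sqrt p-\sqrt{p'}}_2$. The total mass of a positive measure $\Gamma$ is $|\Gamma|$, and the length of an interval $I$ is $|I|$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $a$, $\alpha$ and, where it appears, $k$.

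Let $\norm{\phi}_{BV}$ be the sum of the uniform norm and the total variation of a function $\phi$ on an interval $J$. Integration by parts gives
\begin{equation}\label{EqBV}
\Bigl|\int_J\phi\,d\mu\Bigr|\le\norm{\phi}_{BV}\sup_{I\subset J}|\mu(I)|,
\end{equation}
where the supremum is over intervals. A \emph{dyadic interval} is one of the form $(j2^i,(j+1)2^i]$, with $i,j\in\mathbb Z$.

For a positive measure $\Gamma$ on $[-a,a]$ we have $e^{-a}|\Gamma|f\le p_\Gamma\le e^a|\Gamma|f$ and $|p_\Gamma'|\le p_\Gamma$. Moreover $p_\Gamma/f$ is constant on $(-\infty,-a]$ and on $[a,\infty)$. We call a compactly supported signed measure $\mu$ \emph{balanced} if $\int e^{z}\,d\mu(z)=\int e^{-z}\,d\mu(z)=0$. Since $f(x)=e^x/2-\sinh(x_+)$, a balanced $\mu$ satisfies
\begin{equation}\label{EqBalanced}
p_\mu(x)=-\int\sinh\bigl((x-z)_+\bigr)\,d\mu(z),
\end{equation}
and $p_\mu$ vanishes outside the interior of the convex hull of the support of $\mu$.

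For a parameter $t\ge1$ and $0<\ell\le1$ we put
$$\lambda(\ell)=t+\log(1/\ell),\qquad \omega(\ell)=\sqrt{\ell\,\lambda(\ell)/n}.$$
The function $\omega$ is increasing, $\omega(\ell)/\ell$ is decreasing, and
\begin{equation}\label{EqOmega}
\sqrt s\,\omega(\ell)\le\omega(s\ell)\le\sqrt{s\log(e/s)}\,\omega(\ell),\qquad 0<s\le1.
\end{equation}

\section{Main Results}\label{SecMain}
As in \cite{GV}, we assume throughout that $\alpha$ is concentrated on $[-a,a]$, with a Lebesgue density that is bounded away from $0$ and $\infty$ on this interval. We write $\Pi$ for the prior and $\Pi_n$ for the posterior distribution of $G$ given $X_1,\ldots,X_n$. The expectation $\E_{G_0}$ refers to a sample from $p_{G_0}$.

\begin{theorem}\label{ThmW}
For every $k\ge1$ there are constants $M$ and $C$ such that, for all $n\ge1$, $t\ge1$ and $G_0\in\MM$,
\begin{align*}
\E_{G_0}\Pi_n\Bigl(G: W_k(G,G_0)>M\Bigl(\frac{t+\log n}n\Bigr)^{1/5}\Bigr)&\le Ce^{-t},\qquad\text{if } k\le5/2,\\
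\E_{G_0}\Pi_n\Bigl(G: W_k(G,G_0)>M\Bigl(\frac tn\Bigr)^{1/(2k)}\Bigr)&\le Ce^{-t},\qquad\text{if } k>5/2.
\end{align*}
\end{theorem}

The choice $t=1+\log n$ in the first line gives the rate $(\log n/n)^{1/5}$. Letting $t\to\infty$ arbitrarily slowly in the second gives the rate $n^{-1/(2k)}$.

\begin{theorem}\label{ThmDensity}
There are constants $M$ and $C$ such that, for all $n\ge1$, $t\ge1$ and $G_0\in\MM$,
\begin{align*}
\E_{G_0}\Pi_n\Bigl(G: h(p_G,p_{G_0})+\norm{p_G-p_{G_0}}_q>M\Bigl(\frac{t+\log n}n\Bigr)^{2/5}\Bigr)&\le Ce^{-t},\qquad 1\le q\le5,\\
\E_{G_0}\Pi_n\Bigl(G: \norm{p_G-p_{G_0}}_q>M\Bigl(\frac{t+\log n}n\Bigr)^{(1+1/q)/3}\Bigr)&\le Ce^{-t},\qquad 5\le q\le\infty.
\end{align*}
\end{theorem}

Both theorems follow from the next one. It also yields pointwise bounds for $F_G$ and $p_G$ that adapt to the local mass of $G_0$; see Lemma~\ref{LemPointwise}.

\begin{theorem}\label{ThmIntervals}
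There are constants $M$ and $C$ such that, for all $n\ge1$, $t\ge1$ and $G_0\in\MM$,
$$\E_{G_0}\Pi_n\Bigl(G:\sup_{0<|I|\le1}\frac{|P_G(I)-P_{G_0}(I)|}{\sqrt{|I|\,(t+\log(1/|I|))/n}}>M\Bigr)\le Ce^{-t},$$
where the supremum is over intervals $I\subset\RR$.
\end{theorem}

The rates in Theorems~\ref{ThmW} and~\ref{ThmDensity} cannot be improved for any $k$ or $q$.

\begin{theorem}\label{ThmLower}
\begin{enumerate}
\item[(i)] If $G_0\in\MM$ is not singular with respect to Lebesgue measure, then there is $c>0$, depending on $G_0$, such that
$$\E_{G_0}\Pi_n\bigl(G: W_1(G,G_0)\le c(\log n/n)^{1/5}\ \text{ or }\ \norm{p_G-p_{G_0}}_1\le c(\log n/n)^{2/5}\bigr)\to0.$$
\item[(ii)] For $5\le q\le\infty$ there are $c>0$ and $G_n\in\MM$ such that
$$\E_{G_n}\Pi_n\bigl(G:\norm{p_G-p_{G_n}}_q\le c(\log n/n)^{(1+1/q)/3}\bigr)\to0.$$
\item[(iii)] For $k>5/2$ there are $c>0$ and $G_n\in\MM$ such that, for all $n$,
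$$\E_{G_n}\Pi_n\bigl(G:W_k(G,G_n)>cn^{-1/(2k)}\bigr)\ge1/4.$$
\end{enumerate}
\end{theorem}

Part (i) covers all $k\le5/2$, all $q\le5$ and the Hellinger distance. Indeed $W_1\le W_k$, and the $L_1$-distance between two mixtures is bounded by a multiple of their Hellinger distance and, because their tails are exactly exponential, of their $L_q$-distance. The last theorem gives the benchmark for Theorem~\ref{ThmW}.

\begin{theorem}\label{ThmMinimax}
For every $k\ge1$, with the infimum taken over all estimators,
$$\inf_{\hat G}\ \sup_{G_0\in\MM}\E_{G_0}W_k(\hat G,G_0)\asymp n^{-1/\max(5,2k)}.$$
A single estimator attains this rate for all $k$.
\end{theorem}

The two regimes have different causes. The rate $n^{-1/5}$ comes from moving most of the mass over a short distance. The rate $n^{-1/(2k)}$ comes from moving a mass of order $n^{-1/2}$ across a gap in the support.

\section{Local perturbations}\label{SecPert}
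In this section the data are arbitrary and fixed. We show that the likelihood of a posterior draw cannot be raised much by changing the draw in a few places.

It is convenient to free the total mass. Let $\Lambda$ be the $\sigma$-finite law of $\Gamma=TG$, where $G\sim\DP(\alpha)$ and $T$ independently has density $T^{|\alpha|-1}$ on $(0,\infty)$. Up to a constant, $\Lambda$ has density $e^{|\Gamma|}$ relative to the law of the gamma process with shape measure $\alpha$, whose normalization is $\DP(\alpha)$ \cite{Fe}. For disjoint intervals $I_j\subset[-a,a]$ define the \emph{weights} $w_j=\Gamma(I_j)$ and the \emph{shapes} $G_j=\Gamma|_{I_j}/w_j$. Then $\Lambda$ is a product measure in the weights, the shapes and the restriction of $\Gamma$ to the complement of the intervals. The weight $w_j$ has density proportional to $w_j^{\alpha(I_j)-1}$, and $G_j\sim\DP(\alpha|_{I_j})$. Put
$$L(\Gamma)=e^{-n|\Gamma|}\prod_{i=1}^np_\Gamma(X_i)=T^ne^{-nT}\prod_{i=1}^np_G(X_i),$$
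and let $\tilde\Pi_n$ be the probability measure proportional to $L\,d\Lambda$. Under $\tilde\Pi_n$ the measure $G$ has law $\Pi_n$, and $nT$ is an independent gamma variable with shape $n+|\alpha|$.

A \emph{level} is a number $\eta=2a2^{-j}\le\min(1,a/2)$. Its \emph{cells} are the intervals in the partition of $[-a,a]$ into $2^j$ equal parts. For a given level we put $b=\omega(\eta)/\eta$ and define two kinds of perturbation.
\begin{itemize}
\item A \emph{move} of $\Gamma$ is a signed measure $\mu=\sum_{j=1}^3v_jG_j$, where the $G_j$ are the shapes of $\Gamma$ on three distinct cells, $|v_j|\le b/\eta$ and $v_j\ge-w_j/2$.
\item Let $I$ be the cell that contains $a$, and let $Q_I(\Gamma)=\int_I(a-z)\,d\Gamma(z)$. A \emph{push} of $\Gamma$ in $I$ is a positive measure $\tilde\Gamma$ that equals $\Gamma$ outside $I$ and satisfies
$$\tilde\Gamma(I)=\Gamma(I),\qquad \norm{F_{\tilde\Gamma}-F_\Gamma}_1\le4b,\qquad Q_I(\tilde\Gamma)\le Q_I(\Gamma)-b/2.$$
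For the cell that contains $-a$ the definitions are symmetric.
\end{itemize}
Pushes are needed because no mass can be added beyond $\pm a$. We call $\Gamma$ \emph{stable} if $1/2\le|\Gamma|\le2$, all cells have positive mass, and at every level $\eta$:
\begin{enumerate}
\item[(a)] $L(\Gamma+\mu)\le e^{12\lambda(\eta)}L(\Gamma)$ for every move $\mu$ of $\Gamma$;
\item[(b)] for each of the two end cells $I$, if $Q_I(\Gamma)\ge4b$, then there is a push $\tilde\Gamma$ in $I$ such that $L(\tilde\Gamma+\mu)\le e^{12\lambda(\eta)}L(\Gamma)$ for every move $\mu$ of $\tilde\Gamma$.
\end{enumerate}

\begin{proposition}\label{PropStable}
There is $c_0\in(0,1]$ such that, for all data and $1\le t\le c_0n$, with $\tilde\Pi_n$-probability at least $1-Ce^{-t}$ the measure $\Gamma$ is stable and $|T-1|\le C\omega(1)$.
\end{proposition}

For the proof put $L_\eta(\Gamma)=1\{|\Gamma|\ge1/2\}\sup_\mu L(\Gamma+\mu)$, where the supremum is over the moves of $\Gamma$ at level $\eta$.

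\begin{lemma}\label{LemMaximal}
At every level, $\int L_\eta\,d\Lambda\lesssim e^{11\lambda(\eta)}\int L\,d\Lambda$.
\end{lemma}

\begin{proof}
Fix three cells, their shapes and the restriction of $\Gamma$ to the other cells, and regard $L$ as a function of the weights $w\in(0,\infty)^3$. Let $\sigma=n^{-1/2}$, $R=b/\eta\ge\sigma$ and $s(y)=\min(\sigma,y/2)$.

Suppose that $|\Gamma|\ge1/2$ and that a move leads to the measure $\Gamma'$ with weights $w'$. Then $|\Gamma'|\ge1/4$. If $|u_j|\le s(w_j')$ for all $j$, the function $\phi=\sum_ju_jp_{G_j}/p_{\Gamma'}$ is bounded in absolute value by $1/2$ and by $C\sigma$. Hence
$$L(w'+u)L(w'-u)=L(w')^2\prod_{i=1}^n\bigl(1-\phi^2(X_i)\bigr)\gtrsim L(w')^2.$$
By the inequality of the arithmetic and geometric means, $L(w')$ is at most a constant times the average of $L(y)$ over the box $|y_j-w_j'|\le s(w_j')$. On this box $s(w_j')\ge s(y_j)/2$, $w_j\le4y_j$ and $|w_j-y_j|\le2R$. Therefore
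\begin{equation}\label{EqMeanValue}
L(w')\lesssim\int L(y)\prod_{j=1}^3\frac{1\{w_j\le4y_j,\ |w_j-y_j|\le2R\}}{s(y_j)}\,dy,
\end{equation}
and the right side does not depend on the move. For $0<\beta\le|\alpha|$ and $y>0$,
$$\frac1{s(y)}\int_0^\infty1\{w\le4y,\ |w-y|\le2R\}\,w^{\beta-1}\,dw\lesssim\frac R{\sigma\beta}\,y^{\beta-1}.$$
Indeed, if $y\le4R$ the integral is at most $(4y)^\beta/\beta$ and $y/s(y)\le4R/\sigma$. If $y>4R$ the integral is $\lesssim Ry^{\beta-1}$ and $s(y)=\sigma$.

We integrate \eqref{EqMeanValue} with respect to $\Lambda$, using this bound with $\beta=\alpha(I_j)\asymp\eta$, and sum over the $O(\eta^{-3})$ triples of cells. Since $R/\sigma=\lambda(\eta)^{1/2}\eta^{-3/2}$, the resulting factor is of order $\lambda(\eta)^{3/2}\eta^{-21/2}\lesssim e^{11\lambda(\eta)}$.
\end{proof}

\begin{lemma}\label{LemPush}
At every level, outside a set of $\tilde\Pi_n$-probability $\lesssim e^{-\lambda(\eta)}$, every $\Gamma$ with $|\Gamma|\ge1/2$ satisfies (b).
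\end{lemma}

\begin{proof}
By symmetry let $I$ be the cell that contains $a$. Put $w=\Gamma(I)$ and $Q=Q_I(\Gamma)$. By the stick-breaking representation \cite{Se}, the shape on $I$ can be written as
$$V\delta_{a-Y}+(1-V)G',$$
where $V\sim\mathrm{Beta}(1,\alpha(I))$, $a-Y\sim\alpha|_I/\alpha(I)$ and $G'\sim\DP(\alpha|_I)$ are independent. Moreover, conditionally on the shape, $a-Y$ is a draw from it. We extend $\Lambda$ and $\tilde\Pi_n$ to these variables. As $L$ depends only on $\Gamma$, their conditional law given $\Gamma$ is the same under both measures.

Let $A=\{Q\ge4b,\ wY\le2Q\}$. By Markov's inequality $A$ has conditional probability at least $1/2$ given any $\Gamma$ with $Q\ge4b$. With $y'=\int(a-z)\,dG'(z)$ we have $Q=wVY+w(1-V)y'$. On $A$ we define $\tilde\Gamma$ by replacing $(V,Y)$ with
$$(\tilde V,\tilde Y)=\begin{cases}\bigl(V,\ Y-b/(wV)\bigr),&\text{if }wVY\ge2b,\\
\bigl(V+b/(wy'),\ Y/8\bigr),&\text{if }wVY<2b.\end{cases}$$

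In the first case $\tilde Y\ge Y/2$, the quantity $Q$ decreases by $b$, and $\norm{F_{\tilde\Gamma}-F_\Gamma}_1=b$. In the second case $w(1-V)y'\ge Q/2\ge2b$, whence $Y\le4y'$ and $1-\tilde V\ge(1-V)/2$. Shifting the atom costs at most $7b/4$ in $\norm{F_{\tilde\Gamma}-F_\Gamma}_1$ and does not increase $Q$. Transferring the mass $b/y'$ from $G'$ to $a-\tilde Y$, where $\tilde Y\le y'/2$, costs at most $3b/2$ and decreases $Q$ by at least $b/2$. So $\tilde\Gamma$ is a push in both cases.

For fixed values of the other variables, each of the two maps $(V,Y)\mapsto(\tilde V,\tilde Y)$ is injective, has Jacobian $1$ or $1/8$, and changes the density of $(V,Y)$ by a bounded factor. Consequently $\int_AL_\eta(\tilde\Gamma)\,d\Lambda\lesssim\int L_\eta\,d\Lambda$. By Lemma~\ref{LemMaximal} and Markov's inequality, the event
$$A\cap\{L_\eta(\tilde\Gamma)>e^{12\lambda(\eta)}L(\Gamma)\}$$
has $\tilde\Pi_n$-probability $\lesssim e^{-\lambda(\eta)}$. The set of $\Gamma$ given which this event has conditional probability at least $1/2$ therefore also has probability $\lesssim e^{-\lambda(\eta)}$. It contains every $\Gamma$ with $|\Gamma|\ge1/2$ for which (b) fails for $I$.
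\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropStable}]
By the usual tail bounds for the gamma distribution, $|T-1|\le C\sqrt{t/n}$ with probability at least $1-2e^{-t}$, and this bound is at most $1/2$ if $c_0$ is small. All cells have positive mass almost surely. On $\{|\Gamma|\ge1/2\}$, properties (a) and (b) fail at level $\eta$ with probability $\lesssim e^{-\lambda(\eta)}=\eta e^{-t}$, by Lemma~\ref{LemMaximal} with Markov's inequality and by Lemma~\ref{LemPush}. It remains to sum over the levels.
\end{proof}

\section{Probabilities of intervals}\label{SecInt}
In this section we prove Theorem~\ref{ThmIntervals}. We abbreviate $P_0=P_{G_0}$ and $p_0=p_{G_0}$. The randomness of the data enters only through the following standard bound.

\begin{lemma}\label{LemEmpirical}
There is a constant $C_1$ such that, for $1\le t\le n$, with probability at least $1-Ce^{-t}$,
\begin{equation}\label{EqEmpirical}
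\sup_{I\subset\RR}|(\PP_n-P_0)(I)|\le C_1\omega(1),\qquad
\sup_{I\subset[-a,a],\ |I|\le\ell}|(\PP_n-P_0)(I)|\le C_1\omega(\ell),
\end{equation}
for all $\ell\in(0,1]$ with $\omega(\ell)\le\ell$.
\end{lemma}

\begin{proof}
The first bound is the Dvoretzky--Kiefer--Wolfowitz inequality. Let $s_*$ be the smallest dyadic length $s\le1$ with $\omega(s)\le s$. By Bernstein's inequality, a dyadic interval of length $s\in[s_*,1]$ satisfies $|(\PP_n-P_0)(I)|\le C\omega(s)$ except with probability $2e^{-2\lambda(s)}$. These probabilities sum to $O(e^{-t})$ over the dyadic intervals that meet $[-a,a]$.

An interval of length at most $\ell$ is the union of at most two dyadic intervals of each length in $[s_*,\ell]$ and of two remainders, each contained in a dyadic interval of length $s_*$. By \eqref{EqOmega} the former contribute $\lesssim\omega(\ell)$. The remainders contribute $\lesssim s_*$. Finally $s_*/2<\ell$, and so $s_*<2\omega(s_*/2)\le2\omega(\ell)$.
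\end{proof}

The heart of the proof is deterministic. For a given $\Gamma$ put
$$\nu=\frac{p_0}{p_\Gamma}-1,\qquad \norm{\nu}_\omega=\sup_{0<|I|\le1}\frac1{\omega(|I|)}\Bigl|\int_I\nu\Bigr|.$$

\begin{proposition}\label{PropBlowUp}
There is a constant, depending only on $a$ and $C_1$, that bounds $\norm{\nu}_\omega$ whenever the data satisfy \eqref{EqEmpirical} and $\Gamma$ is stable.
\end{proposition}

\begin{proof}
The function $\nu$ is bounded by a constant, and it is constant on $(-\infty,-a]$ and on $[a,\infty)$. In particular $\norm{\nu}_\omega<\infty$. Let $H=f\ast\nu$, so that $H-H''=\nu$.

Suppose that a signed measure $\mu$ on $[-a,a]$ satisfies $L(\Gamma+\mu)\le e^{12\lambda(\eta)}L(\Gamma)$ and $\phi:=p_\mu/p_\Gamma\ge-1/2$. We have $\int H\,d\mu=P_0\phi-\mu(\RR)$, and $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. Hence
\begin{equation}\label{EqFirstOrder}
\int H\,d\mu\le\frac{12\lambda(\eta)}n+\PP_n\phi^2+|(\PP_n-P_0)\phi|.
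\end{equation}

Assume that the proposition is false. Then there is a sequence of choices of $n$, $t$, $G_0$, the data and $\Gamma$, indexed by $i$, along which $M:=\norm{\nu}_\omega\to\infty$. We display the index $i$ only on rescaled objects, and pass to subsequences freely. The plan is to rescale $\nu$ so that it has a nonzero limit, and then to show that this limit vanishes.

\medskip\noindent\emph{Step 1: rescaling.}
Choose an interval $J_0\subset[-a-1,a+1]$ with $|J_0|\le1$ and $|\int_{J_0}\nu|\ge M\omega(|J_0|)/2$. We may assume that one of the following cases occurs.
\begin{itemize}
\item \emph{Local case}: $|J_0|\to0$. We put $\kappa=0$ and $\ell=|J_0|$, and let $x_0$ be the left endpoint of $J_0$.
\item \emph{Global case}: $|J_0|$ is bounded away from zero. We put $\kappa=1$, $\ell=1$ and $x_0=0$.
\end{itemize}
In both cases $\ell^2\to\kappa$. Since $\nu$ is bounded and $M\to\infty$, also $\omega(\ell)/\ell\to0$.

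We use the coordinate $u=(x-x_0)/\ell$, and mark the image of a set or measure in this coordinate by a star. Let $H_0=0$ in the global case. In the local case let $H_0$ be the linear combination of $e^x$ and $e^{-x}$ with the same value and derivative at $x_0$ as $H$. Define
$$\nu_i(u)=\frac{\ell\,\nu(x)}{M\omega(\ell)},\qquad g_i(u)=\frac{(H-H_0)(x)}{M\ell\,\omega(\ell)},\qquad\rho_i(u)=p_\Gamma(x),\qquad\gamma_i=\frac{\ell^2\,\Gamma^*}{M\omega(\ell)},$$
and $D_i=\rho_i\nu_i$. The function $p_\Gamma\nu=p_0-p_\Gamma$ is the convolution of $f$ with $G_0-\Gamma\ge-\Gamma$. Thus
\begin{equation}\label{EqRescaled}
\ell^2g_i-g_i''=\nu_i,\qquad\ell^2D_i-D_i''\ge-\gamma_i.
\end{equation}
By the definition of $M$ and \eqref{EqOmega},
\begin{equation}\label{EqHolder}
\Bigl|\int_I\nu_i\Bigr|\le\begin{cases}\sqrt{|I|\log(e/|I|)},&|I|\le1,\\ \sqrt{|I|},&1\le|I|\le1/\ell.\end{cases}
\end{equation}

In the global case $g_i=f\ast\nu_i$, and in the local case $g_i(u)=-\ell^{-1}\int_0^u\sinh(\ell(u-v))\nu_i(v)\,dv$. By \eqref{EqBV} and \eqref{EqHolder}, the functions $g_i$ and $g_i'$ are bounded on compact sets, and in the global case on $\RR$. By \eqref{EqRescaled} and \eqref{EqHolder} the $g_i'$ are equicontinuous on compact sets. We may therefore assume that $g_i\to g$ in $C^1$ on compact sets. The primitives of $\nu_i$ then converge locally uniformly to a continuous primitive of the distribution
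$$\bar\nu=\kappa g-g''.$$
By the choice of $J_0$ we have $\bar\nu\ne0$. We may also assume that $\rho_i$ converges locally uniformly to a positive Lipschitz function $\rho$. This is constant in the local case, and tends to zero at infinity in the global case.

The intervals $[-a,a]^*$ converge to a closed interval $\Omega$. To the right and left of $\Omega$ the distribution $\bar\nu$ equals constants $c_+$ and $c_-$. In the local case these vanish, because $|\nu(\pm a)|\le M\omega(1)$ and $\ell\,\omega(1)/\omega(\ell)\le\sqrt\ell$. Hence $\Omega$ is not empty, and it is the line or a half line. In the global case $\Omega=[-a,a]$, and the formula $g_i=f\ast\nu_i$ gives
\begin{equation}\label{EqOutside}
c_+=g(a)+g'(a),\qquad c_-=g(-a)-g'(-a).
\end{equation}

We may assume that $\gamma_i(U)$ converges in $[0,\infty]$ for every open interval $U$ with rational endpoints. Let $S\subset\Omega$ be the closed set of points all of whose neighbourhoods $U$ satisfy $\liminf\gamma_i(U)>0$. The components of $\RR\setminus S$ are called \emph{gaps}. The $\gamma_i$-mass of a compact subset of a gap tends to zero.

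Let $\xi$ be a finite endpoint of $\Omega$, and $\xi_i\to\xi$ the corresponding endpoints of $[-a,a]^*$. We may assume that $\int_{|u-\xi_i|<y}|u-\xi_i|\,d\gamma_i(u)$ converges in $[0,\infty]$ for every rational $y>0$. We call $\xi$ \emph{blocked} if one of these limits is zero. An endpoint that is not blocked belongs to $S$, and a blocked endpoint is not an accumulation point of $S$. The points of $S$ other than blocked endpoints are called \emph{free}.

\medskip\noindent\emph{Step 2: the limit on the gaps.}
We claim that on each gap $D=\rho\bar\nu$ is a continuous function with
\begin{equation}\label{EqSuper}
\kappa D-D''\ge0,
\end{equation}
and that if the right endpoint $\xi$ of $\Omega$ is blocked, then
\begin{equation}\label{EqBlocked}
\liminf_{u\uparrow\xi}D(u)\ge\rho(\xi)c_+.
\end{equation}
The symmetric statement holds at a blocked left endpoint.

Since the $\rho_i$ are uniformly Lipschitz, integration by parts shows that the primitives of $D_i$ converge locally uniformly. So do the functions $E_i$ defined by $E_i''=\ell^2D_i$ and $E_i(0)=E_i'(0)=0$. On an interval $[u_0,u_1]$ let $B_i$ vanish at the endpoints and satisfy $-B_i''=\gamma_i$ in the interior. By \eqref{EqRescaled} the function $D_i-E_i+B_i$ is concave on $[u_0,u_1]$.

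If this interval lies in a gap, then $B_i\to0$ uniformly. Concave functions whose primitives converge also converge themselves, locally uniformly in the interior. Thus $D_i\to D$ locally uniformly on the gaps, and \eqref{EqSuper} holds.

For \eqref{EqBlocked} take $u_1=\xi_i$ and a fixed $u_0<\xi$ close to $\xi$. Then $0\le B_i\le\int_{(u_0,\xi_i)}(\xi_i-u)\,d\gamma_i(u)\to0$, and $D_i(\xi_i)\to\rho(\xi)c_+$. We bound the concave function $D_i-E_i+B_i$ from below by its chord, let $i\to\infty$, and then let $u\uparrow\xi$. This gives \eqref{EqBlocked}.

\medskip\noindent\emph{Step 3: the limit of the first order conditions.}
Fix a small $\tau>0$ and use the level $\eta\in(\tau\ell/2,\tau\ell]$. In this step the constants in $\lesssim$ and $\asymp$ may depend on $\tau$, but not on $i$. We have $b\asymp\omega(\ell)/\ell\to0$.

Let $\mu$ be either a move of $\Gamma$, or the sum of $\tilde\Gamma-\Gamma$ and a move of $\tilde\Gamma$, for a push $\tilde\Gamma$ as in (b). Suppose that the measures $\mu_i=(\ell/b)\mu^*$ are supported in a fixed compact set, and in the local case that $\mu$ is balanced. We claim that
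\begin{equation}\label{EqKey}
\limsup_{i\to\infty}\int g_i\,d\mu_i\le0.
\end{equation}
The coefficients of the move are $\lesssim b/\ell$, and $\norm{F_{\tilde\Gamma}-F_\Gamma}_1\le4b$. In the global case this gives $\norm{p_\mu}_{BV}\lesssim b$, since $f$ and $f'$ have bounded variation. In the local case $p_\mu$ is supported in a subinterval of $[-a,a]$ of length $\lesssim\ell$, and the same bound follows from \eqref{EqBalanced}, after an integration by parts for the term $\tilde\Gamma-\Gamma$. The function $\phi=p_\mu/p_\Gamma$ is constant on both sides of $[-a,a]$, so also $\norm{\phi}_{BV}\lesssim b\to0$. By \eqref{EqFirstOrder}, \eqref{EqEmpirical} and \eqref{EqBV},
$$Mb\,\omega(\ell)\int g_i\,d\mu_i=\int H\,d\mu\lesssim b\,\omega(\eta)+b^2\ell+b\,\omega(\ell)\lesssim b\,\omega(\ell).$$
As $M\to\infty$, this proves \eqref{EqKey}.

We next list the perturbations that are available for large $i$. The measures $\mu_i$ may contain rescaled shapes $G_j^*$ with coefficients of absolute value at most $1/\tau$. A positive coefficient is allowed on any cell, and so within rescaled distance $\tau$ of any point of $\Omega$. Within distance $\tau$ of a point of $S$ there is a cell whose $\gamma_i$-mass is bounded away from zero. Its $\Gamma$-mass is $\gtrsim Mb/\eta$, so a negative coefficient is allowed on it too.

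If the right endpoint $\xi$ is free, then the end cell $I$ has $Q_I(\Gamma)\gtrsim Mb$ and $\Gamma(I)\gtrsim Mb/\eta$. Thus a push as in (b) exists, and a negative coefficient is allowed on $I$. The measure $\pi_i=(\ell/b)(\tilde\Gamma-\Gamma)^*$ has total mass zero, and for every continuously differentiable $\chi$,
\begin{equation}\label{EqDipole}
\Bigl|\int\chi\,d\pi_i-\beta_i\chi'(\xi_i)\Bigr|\le4\sup_{u\in I^*}|\chi'(u)-\chi'(\xi_i)|,\qquad\beta_i:=\int u\,d\pi_i(u)\in[1/2,4].
\end{equation}
The left endpoint is treated symmetrically.

From these perturbations we shall deduce that
\begin{equation}\label{EqContact}
g\le0\text{ on }\Omega,\qquad g=0\text{ on }S,\qquad g'=0\text{ at the free points}.
\end{equation}
In the local case this is asserted only if there is a free point, and after an affine function has been subtracted from $g$, which does not change $\bar\nu$.

In the global case we apply \eqref{EqKey} to $\mu_i=G_1^*$ for a cell near a point of $\Omega$, to $\mu_i=-G_1^*$ for a cell near a point of $S$, and to $\mu_i=\pi_i$. Letting $\tau\to0$ gives the first two parts of \eqref{EqContact}, together with $g'(a)\le0$ if $a$ is free and $g'(-a)\ge0$ if $-a$ is free. Since the points of $S$ maximize $g$ over $\Omega$, the third part follows.

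In the local case $\mu$ is balanced if and only if $\mu_i$ annihilates $\cosh(\ell u)$ and $\ell^{-1}\sinh(\ell u)$. These functions converge to $1$ and $u$, in $C^1$ on compact sets. Take $z_1<z_2<z_3$ in $\Omega$ and cells near these points. The measure $\theta_1G_1^*-G_2^*+\theta_3G_3^*$ corresponds to a balanced $\mu$ for coefficients that are within $O(\tau)+o(1)$ of the weights $\bar\theta_1,\bar\theta_3$ defined by $\bar\theta_1+\bar\theta_3=1$ and $\bar\theta_1z_1+\bar\theta_3z_3=z_2$. We apply \eqref{EqKey} to this measure or its negative and let $\tau\to0$. This gives
\begin{align}
g(z_2)&\ge\bar\theta_1g(z_1)+\bar\theta_3g(z_3),\qquad\text{if }z_2\in S,\label{EqConcave}\\
g(z_2)&\le\bar\theta_1g(z_1)+\bar\theta_3g(z_3),\qquad\text{if }z_1,z_3\in S.\label{EqChord}
\end{align}
Letting $z_1$ or $z_3$ tend to $z_2$ in \eqref{EqConcave} shows that
\begin{equation}\label{EqTangent}
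g(z)\le g(s)+g'(s)(z-s),\qquad z\in\Omega,
\end{equation}
for every $s\in S$ in the interior of $\Omega$.

Inequality \eqref{EqTangent} also holds at a free endpoint, say the right endpoint $s=\xi$. For $z<\xi$ take $\mu_i=\pi_i+\theta_1G_1^*-\theta_2\tilde G_2^*$, where $G_1$ is the shape on a cell near $z$ and $\tilde G_2$ is the shape of $\tilde\Gamma$ on the end cell. By \eqref{EqDipole}, balance is achieved for $\theta_1$ and $\theta_2$ within $O(\tau)+o(1)$ of $\beta_i/(\xi-z)$. Now \eqref{EqKey} and \eqref{EqDipole} give $g'(\xi)+(g(z)-g(\xi))/(\xi-z)\le0$ as $\tau\to0$, which is \eqref{EqTangent}.

Let $s_0$ be a free point, and subtract from $g$ its tangent at $s_0$. Then $g\le0$ on $\Omega$. For another point $s\in S$, apply \eqref{EqChord} between $s_0$ and $s$ and let $z_2\to s_0$. This gives $g(s)\ge0$, so $g(s)=0$. If $s$ is free, then \eqref{EqTangent} with $z=s_0$ gives $g'(s)(s_0-s)\ge0$. The reverse inequality holds because $s$ maximizes $g$ over $\Omega$. This completes the proof of \eqref{EqContact}.

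\medskip\noindent\emph{Step 4: the limit vanishes.}
Consider first an unbounded gap in the local case. There $\bar\nu$ is concave by \eqref{EqSuper}, and its averages over long intervals tend to zero by \eqref{EqHolder}. Hence $\bar\nu\le0$ on the gap, and $\bar\nu$ tends to zero at its infinite ends.

If in the local case there is no free point, then $S$ is empty or consists of one blocked endpoint. On the gap that meets $\Omega$ we have $\liminf\bar\nu\ge0$ at both ends, by \eqref{EqBlocked}, and so $\bar\nu=0$ there by concavity. Also $\bar\nu=0$ outside $\Omega$. Having a continuous primitive, $\bar\nu$ vanishes identically, which is a contradiction. So we may use \eqref{EqContact} in both cases.

We show that $g\ge0$ on every gap $J$ that meets $\Omega$. Suppose that $s$ is a free end of $J$ and that $\bar\nu\le0$ between $s$ and $u\in J$. Since $g(s)=g'(s)=0$,
\begin{equation}\label{EqClamped}
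g(u)=-\int_s^u\mathrm{sh}(u-v)\,\bar\nu(v)\,dv\ge0,
\end{equation}
where $\mathrm{sh}(x)=x$ if $\kappa=0$ and $\mathrm{sh}(x)=\sinh x$ if $\kappa=1$. This settles the unbounded gaps in the local case, whose finite end is free because a free point exists.

For the other gaps we use the minimum principle. It states that a continuous $\chi$ with $\kappa\chi-\chi''\ge0$ on an open interval is nonnegative if $\liminf\chi\ge0$ at the finite ends, provided that either the interval is bounded, or $\kappa=1$ and $\chi$ is bounded near the infinite ends.

At every end of $J$ that is not free we have $\liminf D\ge0$. At an infinite end this holds because $D=\rho c_\pm\to0$. At a blocked endpoint it follows from \eqref{EqBlocked}, since the constant $c_\pm$ at that endpoint is zero in the local case, and nonnegative by \eqref{EqOutside} and \eqref{EqContact} in the global case.

By \eqref{EqSuper} and the minimum principle, $J'=\{u\in J:D(u)\ge0\}$ is an interval. If it is not empty, it extends to every end of $J$ that is not free. If it is empty, at least one end of $J$ is free. Thus every component of $J\setminus J'$ reaches a free end, and $g\ge0$ on it by \eqref{EqClamped}. On $J'$ we have $\kappa g-g''=\bar\nu\ge0$, and $g\ge0$ at the finite ends of $J'$. By the minimum principle $g\ge0$ on $J'$ as well.

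In view of \eqref{EqContact} we conclude that $g=0$ on $\Omega$. Then $c_\pm=0$, by \eqref{EqOutside} in the global case. So $\bar\nu$ vanishes away from the endpoints of $\Omega$, and hence identically. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIntervals}]
If $t>c_0n$, then $|P_G(I)-P_0(I)|\le|I|\lesssim\omega(|I|)$ for every $G$. Otherwise, by Lemma~\ref{LemEmpirical} and Propositions~\ref{PropStable} and~\ref{PropBlowUp}, we have $\norm{\nu}_\omega\lesssim1$ and $|T-1|\lesssim\omega(1)$ outside an event of joint probability $\lesssim e^{-t}$. Now $p_0-p_G=\nu p_\Gamma+(T-1)p_G$ and $\norm{p_\Gamma}_{BV}\lesssim1$. By \eqref{EqBV} and \eqref{EqOmega},
$$|P_G(I)-P_0(I)|\lesssim\omega(|I|)+\omega(1)|I|\lesssim\omega(|I|).\qedhere$$
\end{proof}

\section{Prior mass}\label{SecPrior}
The next proposition shows that the Dirichlet process charges a price of exact order $N\log N$ for resolving a distribution into $N$ parts. This is the source of the logarithm in Theorem~\ref{ThmLower}(i). Part (i) uses moment matching as in \cite{GV}, but on short intervals; compare the spline approximation in \cite{WG}.

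\begin{proposition}\label{PropPrior}
\begin{enumerate}
\item[(i)] For all $G_0\in\MM$ and all large $N$,
$$\Pi\bigl(G:\norm{p_G/p_{G_0}-1}_\infty\le CN^{-2}\bigr)\ge e^{-CN\log N}.$$
\item[(ii)] If $G_0$ is not singular, then there is $c>0$, depending on $G_0$, such that for all large $N$,
$$\Pi\bigl(G:W_1(G,G_0)\le c/N\bigr)\le e^{-cN\log N}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $G=\Gamma/T$, where $\Gamma$ is the gamma process with shape measure $\alpha$ and $T=|\Gamma|$ is independent of $G$. The masses of disjoint sets under $\Gamma$ are independent gamma variables. A gamma variable with shape $\beta\le1$ has density $\asymp\beta w^{\beta-1}e^{-w}$.

(i) Splitting atoms if necessary, write $G_0$ as a sum of $O(N)$ measures of mass at most $1/N$, carried by closed intervals of length at most $1/N$ with disjoint interiors. Replace each of them by the single atom that gives the same integrals of $e^z$ and $e^{-z}$. This atom lies in the same interval and has mass $\lesssim1/N$. Let $G'$ be the sum of the atoms. By \eqref{EqBalanced} each replacement changes the mixture only inside its own interval, and there by $\lesssim N^{-2}$. So $|p_{G'}-p_{G_0}|\lesssim N^{-2}f$.

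Divide $[-a,a]$ into $N^2$ equal intervals, and let $I_1,\ldots,I_m$ be those with $G'(I_j)>0$, so that $m\lesssim N$. Consider the event that $0\le\Gamma(I_j)-G'(I_j)\le N^{-3}$ for all $j$ and that the rest of $[-a,a]$ has $\Gamma$-mass at most $N^{-2}$. Its probability is $\gtrsim(cN^{-5})^mN^{-2|\alpha|}$. On this event $|p_\Gamma-p_{G_0}|\lesssim N^{-2}f$, and by integration $|T-1|\lesssim N^{-2}$. This proves (i).

(ii) Here the constants may depend on $G_0$. The absolutely continuous part of $G_0$ has a density that is bounded away from zero on a set of positive measure. Hence, if $[-a,a]$ is divided into $N$ equal intervals, at least $c_1N$ of them have $G_0(I)\ge c_1/N$, for some $c_1>0$. Select $m\ge c_1N/3$ of these such that the concentric intervals $3I$ of triple length are disjoint.

If $G(3I)<c_1/(2N)$, then every coupling of $G_0$ and $G$ moves a mass of at least $c_1/(2N)$ from $I$ over a distance of at least $2a/N$. Thus, for small $c$, the inequality $W_1(G,G_0)\le c/N$ forces $G(3I)\ge c_1/(2N)$ for at least $m/2$ of the selected intervals. For any given collection of $m'\ge m/2$ of them, the probability of this is at most
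$$\frac1{\Pr(T\ge1)}\prod_I\Pr\Bigl(\Gamma(3I)\ge\frac{c_1}{2N}\Bigr)\lesssim\Bigl(\frac{C\log N}N\Bigr)^{m/2}.$$
There are at most $2^m$ collections, and (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{ThmW}}\label{SecW}
Let $\psi_{x,\ell}(y)=(1-|y-x|/\ell)_+$ and $\theta_{x,\ell}(G)=\ell^{-1}\int\psi_{x,\ell}F_G$. By monotonicity,
\begin{equation}\label{EqSandwich}
F_G(x-\ell)\le\theta_{x,\ell}(G)\le F_G(x+\ell).
\end{equation}
Integrating the identity $G=p_G-p_G''$ gives $F_G=F_{P_G}-p_G'$ almost everywhere. Hence
\begin{equation}\label{EqTheta}
\theta_{x,\ell}(G)=P_G\chi_{x,\ell},\qquad\chi_{x,\ell}(y)=\frac1\ell\int_y^\infty\psi_{x,\ell}+\frac{1_{(x-\ell,x)}(y)-1_{(x,x+\ell)}(y)}{\ell^2}.
\end{equation}

By Theorem~\ref{ThmIntervals} it suffices to prove the bounds in Theorems~\ref{ThmW} and~\ref{ThmDensity} for those $G\in\MM$ that satisfy
\begin{equation}\label{EqGood}
|P_G(I)-P_{G_0}(I)|\lesssim\omega(|I|),\qquad\text{for all intervals with }0<|I|\le1.
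\end{equation}
We write $r=p_G-p_{G_0}$ and $\Delta=F_G-F_{G_0}$.

\begin{lemma}\label{LemPointwise}
If \eqref{EqGood} holds, then $|r(\pm a)|\lesssim\omega(1)$ and, for all $x\in\RR$ and $0<\ell\le1$,
\begin{align}
|\theta_{x,\ell}(G)-\theta_{x,\ell}(G_0)|&\lesssim\omega(\ell)/\ell^2,\label{EqThetaBound}\\
|\Delta(x)|&\lesssim G_0[x-\ell,x+\ell]+\omega(\ell)/\ell^2,\label{EqCdfBound}\\
|r(x)|&\lesssim\ell\,G_0[x-\ell,x+\ell]+\omega(\ell)/\ell.\label{EqDensityBound}
\end{align}
\end{lemma}

\begin{proof}
Outside $[-a,a]$ we have $r(x)=r(\pm a)e^{a-|x|}$. So \eqref{EqGood} for the two unit intervals adjacent to $[-a,a]$ gives $|r(\pm a)|\lesssim\omega(1)$. It follows that $R=F_{P_G}-F_{P_{G_0}}$ satisfies $\norm{R}_\infty\lesssim\omega(1)\le\omega(\ell)/\ell^2$. Now \eqref{EqThetaBound} follows from \eqref{EqTheta}, \eqref{EqBV} and \eqref{EqGood}.

By \eqref{EqSandwich} and \eqref{EqThetaBound}, $F_G(x)\le F_{G_0}(x+2\ell)+C\omega(\ell)/\ell^2$, and there is a symmetric lower bound. Replacing $\ell$ by $\ell/2$ gives \eqref{EqCdfBound}. Finally $r'=R-\Delta$, so on $[x,x+\ell]$ we have $|r'|\lesssim G_0[x-\ell,x+2\ell]+\omega(\ell)/\ell^2$. The average of $r$ over this interval is $\lesssim\omega(\ell)/\ell$ in absolute value. This gives \eqref{EqDensityBound}, again after halving $\ell$.
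\end{proof}

Since $W_k$ increases with $k$, we may assume that $k\ge5/2$. We use a localized form of the inequality of \`Ebralidze that underlies the upper bound in \cite{DFM}. Let $d(x)$ be the largest $\ell\in[0,1]$ such that either $\Delta\ge0$ or $\Delta\le0$ on all of $(x-\ell,x+\ell)$. The function $d$ is Lipschitz with constant $1$.

For $u\in(0,1)$ let $J_u$ be the open interval between $F_G^{-1}(u)$ and $F_{G_0}^{-1}(u)$. If $x\in J_u$, then $u$ lies between $F_G(x)$ and $F_{G_0}(x)$, and $\Delta$ has constant sign on $J_u$. Thus $d(x)$ is at least the minimum of $1$ and the distance from $x$ to the ends of $J_u$. As $|J_u|\le2a$, this gives $|J_u|^k\lesssim\int_{J_u}d(x)^{k-1}\,dx$. By Fubini's theorem,
$$W_k^k(G,G_0)\lesssim\int_{-a}^a|\Delta(x)|\,d(x)^{k-1}\,dx.$$
If $|y-x|\le d(x)/3$ and $d(x)>0$, then $d(y)\asymp d(x)$ and $\psi_{y,d(y)}(x)\ge1/2$. Hence, for $|x|\le a$,
$$d(x)^{k-1}\lesssim\int_{-a-1}^{a+1}d(y)^{k-2}\,\psi_{y,d(y)}(x)\,dy,$$
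where the integrand is read as zero if $d(y)=0$. On the set where $\psi_{y,d(y)}>0$ the function $\Delta$ does not change sign. Therefore Fubini's theorem and \eqref{EqThetaBound} give
$$W_k^k(G,G_0)\lesssim\int_{-a-1}^{a+1}d(y)^{k-1}\bigl|\theta_{y,d(y)}(G)-\theta_{y,d(y)}(G_0)\bigr|\,dy
\lesssim\sup_{0<\ell\le1}\min\Bigl(\ell^{k-1},\ \ell^{k-5/2}\sqrt{\frac{\lambda(\ell)}n}\Bigr).$$
For $k>5/2$ the supremum is $\lesssim\sqrt{t/n}$. For $k=5/2$ we use the first term if $\ell\le1/n$ and the second otherwise, and obtain $\sqrt{(t+\log n)/n}$. This proves the theorem.\qed

\section{Proof of Theorem~\ref{ThmDensity}}\label{SecDensity}
Let $G$ satisfy \eqref{EqGood} and put $\varepsilon=\sqrt{(t+\log n)/n}$. We may assume that $\varepsilon<1$. For $\ell\ge\varepsilon^{2/3}/2$ we have $\omega(\ell)\lesssim\varepsilon\sqrt\ell$. Thus \eqref{EqDensityBound} with $\ell=\varepsilon^{2/3}$ gives $\norm{r}_\infty\lesssim\varepsilon^{2/3}$.

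Call a dyadic interval $I$ of length at most $1$ \emph{heavy} if $G_0(I)>\varepsilon|I|^{-3/2}$. A heavy interval is longer than $\varepsilon^{2/3}$, so each one contains a minimal heavy interval. The minimal ones are disjoint. Summing a geometric series over the ancestors of each gives
\begin{equation}\label{EqHeavy}
\sum_{I\text{ heavy}}|I|^{-3/2}\lesssim\sum_{I\text{ minimal}}|I|^{-3/2}\le\frac1\varepsilon\sum_{I\text{ minimal}}G_0(I)\le\frac1\varepsilon.
\end{equation}

For $x\in[-a,a]$ let $\ell$ be the largest dyadic length $\le1$ such that no heavy interval of this length meets $[x-\ell,x+\ell]$. Then $\ell\ge\varepsilon^{2/3}/2$ and $G_0[x-\ell,x+\ell]\le3\varepsilon\ell^{-3/2}$. Hence $|r(x)|\lesssim\varepsilon\ell^{-1/2}$, by \eqref{EqDensityBound}. Either $\ell=1$, or $x$ is within distance $|I|$ of a heavy interval $I$ of length $2\ell$. By \eqref{EqHeavy},
$$\int_{-a}^a|r|^5\lesssim\varepsilon^5\Bigl(1+\sum_{I\text{ heavy}}|I|^{-5/2}\,|I|\Bigr)\lesssim\varepsilon^4.$$

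Outside $[-a,a]$ we have $|r(x)|\lesssim\varepsilon e^{-|x|}$, by Lemma~\ref{LemPointwise}. It follows that $\norm{r}_q\lesssim\varepsilon^{4/5}$ for $1\le q\le5$, and that $h^2(p_G,p_{G_0})\le\int r^2/p_{G_0}\lesssim\varepsilon^{8/5}$. For $q\ge5$,
$$\norm{r}_q\le\norm{r}_5^{5/q}\norm{r}_\infty^{1-5/q}\lesssim\varepsilon^{2(1+1/q)/3}.$$
This proves the theorem.\qed

\section{Proof of Theorem~\ref{ThmLower}}\label{SecLower}
For (i) and (ii) we follow the method of Castillo \cite{Ca08}. Lemma~8.1 of \cite{GGV} states the following. If $P_{G_0}\log(p_{G_0}/p_G)$ and $P_{G_0}\log^2(p_{G_0}/p_G)$ are at most $\epsilon^2$ for all $G\in B$, then $\int\prod_i(p_G/p_{G_0})(X_i)\,d\Pi(G)\ge\Pi(B)e^{-2n\epsilon^2}$ with probability at least $1-1/(n\epsilon^2)$. In our model the ratios $p_G/p_{G_0}$ lie in $[e^{-2a},e^{2a}]$, so both integrals are $\lesssim P_{G_0}(p_G/p_{G_0}-1)^2$. If the latter quantity is at most $\epsilon^2$ on $B$, then by Fubini's theorem, for every measurable set $A$,
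\begin{equation}\label{EqCastillo}
\E_{G_0}\Pi_n(A)\le\frac C{n\epsilon^2}+e^{Cn\epsilon^2}\,\frac{\Pi(A)}{\Pi(B)}.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
Let $N=\lceil(n/\log n)^{1/5}\rceil$. Take $B$ as in Proposition~\ref{PropPrior}(i), so that $\epsilon\asymp N^{-2}$ and $n\epsilon^2\asymp N\log N$. Take $A$ as in Proposition~\ref{PropPrior}(ii), with $KN$ in place of $N$. For a large constant $K$ the right side of \eqref{EqCastillo} tends to zero. This proves the assertion about $W_1$.

The assertion about the density follows from the inequality $W_1(G,G_0)\lesssim\norm{r}_1^{1/2}$; see \cite{RS} for general inequalities of this type. To verify it, replace $\Delta$ by its average over $[x,x+\ell]$, which changes it by at most $2\ell$ in $L_1$. Since $\Delta=R-r'$, the averaged function has $L_1$-norm at most $2a\norm{r}_1+2\norm{r}_1/\ell$ on $[-a,a]$. Finally take $\ell=\norm{r}_1^{1/2}$.

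\medskip\noindent\emph{Proof of (ii).}
Let $\ell=(\zeta\log n/n)^{1/3}$ for a small constant $\zeta>0$, and $G_n=(\delta_{-\ell}+\delta_\ell)/2$. We show that the posterior does not separate the two atoms. We use the gamma process $\Gamma$ as in Section~\ref{SecPrior}, and take $n$ large.

Put $\sigma=n^{-1/2}$ and $B=\{G:G[-\sigma,\sigma]\ge1-\sigma\}$. We have $|p_G/f-1|\lesssim\sigma$ on $B$, and $|p_{G_n}/f-1|\lesssim\ell^2+\ell1_{[-\ell,\ell]}$. So \eqref{EqCastillo} applies with $n\epsilon^2=C\zeta\log n$. Moreover,
$$\Pi(B)\ge\Pr\bigl(\Gamma[-\sigma,\sigma]\ge1\bigr)\Pr\bigl(\Gamma([-\sigma,\sigma]^c)\le\sigma\bigr)\gtrsim n^{-1/2-|\alpha|/2}.$$

Let $I_\pm=\pm(\ell/2,3\ell/2)$, and let $\chi$ be a fixed smooth bump function rescaled to $I_\pm$, with $0\le\chi\le1=\chi(\pm\ell)$. By H\"older's inequality,
$$\Bigl|\int\chi\,dG-\frac12\Bigr|=\Bigl|\int(\chi-\chi'')(p_G-p_{G_n})\Bigr|\lesssim\ell^{-1-1/q}\norm{p_G-p_{G_n}}_q.$$
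Hence, for small $c$, the inequality $\norm{p_G-p_{G_n}}_q\le c\ell^{1+1/q}$ implies that $G(I_+)\ge1/4$ and $G(I_-)\ge1/4$.

Next let $U=\{z:|z|>1/\log n\}$. We apply Theorem~\ref{ThmIntervals} with $t=\log n$, and \eqref{EqCdfBound} at the points $\pm1/\log n$ with radius $1/(2\log n)$. This shows that $G(U)\le s_n:=Cn^{-1/2}\log^2n$ with expected posterior probability tending to one. It therefore suffices to consider
$$A=\{G:G(I_+)\ge1/4,\ G(I_-)\ge1/4,\ G(U)\le s_n\}.$$
Intersecting with the independent event $1\le T\le2$, and using that $\alpha(U)\to|\alpha|$, we find
$$\Pi(A)\lesssim\Pr\bigl(\Gamma(I_+)\ge\tfrac14\bigr)\Pr\bigl(\Gamma(I_-)\ge\tfrac14\bigr)\Pr\bigl(\Gamma(U)\le2s_n\bigr)\lesssim\ell^2s_n^{\alpha(U)}=n^{-2/3-|\alpha|/2+o(1)}.$$
The right side of \eqref{EqCastillo} is at most $o(1)+n^{C\zeta-1/6+o(1)}$, which tends to zero for small $\zeta$.

\medskip\noindent\emph{Proof of (iii).}
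Let $G^0=\delta_{-a}$ and $G^1=(1-s)\delta_{-a}+s\delta_a$, with $s=c'/\sqrt n$. Then $W_k(G^0,G^1)=2as^{1/k}$ and $|p_{G^1}/p_{G^0}-1|\lesssim s$. For small $c'$ the laws of the two samples are at total variation distance at most $1/2$. The $W_k$-balls $B_0$ and $B_1$ of radius $as^{1/k}/2$ around $G^0$ and $G^1$ are disjoint, so
$$\E_{G^0}\Pi_n(B_0^c)+\E_{G^1}\Pi_n(B_1^c)\ge\E_{G^0}\Pi_n(B_0^c)+\E_{G^1}\Pi_n(B_0)\ge1/2.$$
We take for $G_n$ the measure that gives the larger term on the left.\qed

\section{Proof of Theorem~\ref{ThmMinimax}}\label{SecMinimax}
\emph{Lower bound.} The argument for Theorem~\ref{ThmLower}(iii) applies to any estimator and any $k\ge1$, and gives the bound $n^{-1/(2k)}$. The bound $n^{-1/5}$ is a compactly supported version of the one in \cite{DFM}, and it suffices to prove it for $W_1$.

Divide $[-a,a]$ into $N\asymp n^{1/5}$ intervals $(x_j,x_j+\ell]$. Fix a smooth function $\chi\ne0$ that is compactly supported in $(0,1)$ and has integral zero, and put $r_j(x)=c\ell^2\chi((x-x_j)/\ell)$. For small $c$ and every $\tau\in\{0,1\}^N$, the function $(2a)^{-1}+\sum_j\tau_j(r_j-r_j'')$ is the density of some $G_\tau\in\MM$. Changing $\tau_j$ changes $p_{G_\tau}$ by $\pm r_j$, which has squared Hellinger size $\lesssim c^2\ell^5\asymp c^2/n$. It changes $F_{G_\tau}$ only on the $j$th interval, and there by $\asymp c\ell^2$ in $L_1$, for large $n$. Assouad's lemma (see Section~2.7 of \cite{Ts}) gives the lower bound $N\ell^2\asymp n^{-1/5}$.

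\medskip\noindent\emph{Upper bound.}
We have $W_k\le W_{5/2}$ for $k\le5/2$, and $W_k^k\lesssim W_{5/2}^{5/2}$ for $k\ge5/2$. By Jensen's inequality it suffices to construct an estimator $\hat G\in\MM$ with
\begin{equation}\label{EqGoal}
\sup_{G_0\in\MM}\E_{G_0}W_{5/2}^{5/2}(\hat G,G_0)\lesssim n^{-1/2}.
\end{equation}

We consider dyadic intervals and dyadic lengths $\ell<4a$, and put $m(\ell)=n^{-1/2}\ell^{-3/2}$. Call a dyadic interval $I$ \emph{heavy for $G$} if $G(I)>m(|I|)$, and \emph{light} otherwise. Dyadic subintervals of a light interval are light. Let $\mathcal T(G)$ be the finite set of pairs $(x,\ell)$ such that $x\in\ell\mathbb Z$ is within distance $10\ell$ of an interval of length $\ell$ that is heavy for $G$.

By \eqref{EqTheta}, $\hat\theta_{x,\ell}=\PP_n\chi_{x,\ell}$ is unbiased for $\theta_{x,\ell}(G_0)$ and has variance $\lesssim m(\ell)^2$. Let $d_{x,\ell}(G)$ be the distance from $\hat\theta_{x,\ell}$ to the interval $[F_G(x-2\ell),F_G(x+2\ell)]$, and put
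$$\Psi(G)=\sum_{(x,\ell)\in\mathcal T(G)}\ell^{5/2}\,d_{x,\ell}(G).$$
We let $\hat G$ minimize $\Psi$ over $\MM$ up to an error $n^{-1/2}$. A measurable choice exists, because $\Psi$ depends on finitely many values of $F_G$, and is continuous in these on each of the finitely many sets where $\mathcal T(G)$ is constant. The bound \eqref{EqGoal} follows from the two inequalities
\begin{equation}\label{EqTwo}
W_{5/2}^{5/2}(G,G_0)\lesssim n^{-1/2}+\Psi(G)+\Psi(G_0),\qquad\E_{G_0}\Psi(G_0)\lesssim n^{-1/2}.
\end{equation}

For the first, consider by symmetry the $u$ with $F_G^{-1}(u)<F_{G_0}^{-1}(u)$. Let $\ell=\ell(u)$ be the dyadic length with $5\ell<F_{G_0}^{-1}(u)-F_G^{-1}(u)\le10\ell$. Suppose that the dyadic interval of length $\ell$ containing $F_G^{-1}(u)$ is light for $G$. Then it lies in a maximal light interval $J$, and $|J|\ge\ell$. The maximal light intervals are disjoint, so all such $u$ together contribute to $W_{5/2}^{5/2}(G,G_0)$ at most
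$$\sum_JG(J)(10|J|)^{5/2}\lesssim n^{-1/2}\sum_{J\cap[-a,a]\ne\emptyset}|J|\lesssim n^{-1/2}.$$
The same holds with $G_0$ in place of $G$.

For each remaining $u$ there is $x\in\ell\mathbb Z$ with $F_G^{-1}(u)\le x-2\ell$ and $x+2\ell<F_{G_0}^{-1}(u)$. The pair $(x,\ell)$ belongs to both $\mathcal T(G)$ and $\mathcal T(G_0)$, and $F_{G_0}(x+2\ell)<u\le F_G(x-2\ell)$. For a given pair, the set of such $u$ has measure at most $d_{x,\ell}(G)+d_{x,\ell}(G_0)$. Summing over the pairs gives the first inequality in \eqref{EqTwo}.

For the second, \eqref{EqSandwich} shows that $\theta_{x,\ell}(G_0)$ lies in $[F_{G_0}(x-2\ell),F_{G_0}(x+2\ell)]$. Its distances to the two ends are at least $G_0(x-2\ell,x-\ell]$ and $G_0(x+\ell,x+2\ell]$. A random variable $Z$ with $\E Z^2\lesssim m^2$ satisfies $\E(Z-y)_+\lesssim m\min(1,m/y)$ for $y\ge0$. Therefore
$$\E_{G_0}\Psi(G_0)\lesssim n^{-1/2}\sum_I|I|\min\Bigl(1,\frac{m(|I|)}{G_0(I)}\Bigr),$$
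where the sum is over the dyadic intervals $I$ within distance $11|I|$ of an interval of the same length that is heavy for $G_0$. All these intervals lie in a fixed bounded set.

Among the heavy intervals that contain a given point, the ratio $m(|I|)/G_0(I)$ is less than $1$, and it decreases at least by the factor $2^{-3/2}$ from each interval to its parent. So the heavy intervals contribute $O(1)$ to the sum. A light interval $I$ in the sum lies in a maximal light interval $J$. The nearby heavy interval is outside $J$, so $I$ is within distance $11|I|$ of an end of $J$. Hence $J$ contains a bounded number of such intervals of each length, and their total length is $\lesssim|J|$. The intervals $J$ are disjoint, so the light intervals also contribute $O(1)$. This proves \eqref{EqTwo}, and with it the theorem.\qed

\end{document}
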